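\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cardy}{Cardy assumption}
\def\IZ{\mathbb{Z}}
\def\IQ{\mathbb{Q}}
\def\IP{\mathbb{P}}
\def\IL{\mathbb{L}}
\def\CO{\mathcal{O}}
\def\ch{\mathrm{ch}}
\def\rk{\mathrm{rk}}
\def\la{\langle}
\def\ra{\rangle}

\title{An Entropy Enigma at Infinite Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the jumps of the D4-D2-D0 index across walls of marginal
stability which extend to infinite radius. Andriyash and Moore argued
that, for D4 charge of order $\Lambda$, the logarithm of such a jump can
exceed the black hole entropy $S_{BH}\sim\Lambda^{3/2}$ by a constant
factor. We show that it can have a larger exponent. Defining the index by
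Donaldson-Thomas theory, we compute exactly a jump on a K3-fibered
threefold whose logarithm grows like $\Lambda^2$. If the Cardy formula
holds at strong topological string coupling, we obtain growth of order at
least $\Lambda^3$ on every simply connected Calabi-Yau threefold with
$h^{1,1}\ge2$. Without that assumption we also show that the logarithm of
the index in the limit along a ray can grow at least as fast as
$S_{BH}^{12/11}$.
\end{abstract}

\section{Introduction and Conclusion}

Let $X$ be a compact Calabi-Yau threefold, and let $\Omega(\Gamma;t)$ be
the index of BPS states of type IIA string theory on $X$, with charge
$\Gamma$, in the background $t=B+iJ$. A D4-D2-D0 charge $\Gamma=(P,Q,q_0)$
with $P$ ample and $\hat q_0<0$ is carried by a single-centered black hole
of entropy
\begin{equation}\label{eq:SBH}
S_{BH}(\Gamma)=2\pi\sqrt{-\hat q_0P^3/6},\qquad
\hat q_0=q_0-\tfrac12(D_{ABC}P^C)^{-1}Q_AQ_B .
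\end{equation}
At strong topological string coupling, that is for $|\hat q_0|\gg P^3$,
this is reproduced by the Cardy formula \cite{MSW}. The weak coupling
version of the OSV conjecture \cite{OSV,DM} requires (\ref{eq:SBH}) to
govern $\log|\Omega|$ for $|\hat q_0|\ll P^3$ as well.

When $h^{1,1}(X)\ge2$ there are walls for decays $D4\to D4+D4$ which reach
infinite radius \cite{DiM,dB}. Andriyash and Moore \cite{AM} estimated the
jump $\Delta\Omega$ across one of them. They split off a pure D4-brane on
a fixed divisor $P_1$, and took $P\sim\Lambda\to\infty$ with $Q$ and $q_0$
fixed. Supposing that (\ref{eq:SBH}) gives the index of the other
constituent, their computation yields
\begin{equation}\label{eq:AM}
\log|\Delta\Omega|\sim\sqrt{1+\frac{\chi(P_1)}{24|\hat q_0|}}\;S_{BH}(\Gamma).
\end{equation}
They concluded that (\ref{eq:SBH}) cannot hold in all chambers. The
argument is by contradiction and does not determine the actual jump, and
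both sides of (\ref{eq:AM}) are of order $\Lambda^{3/2}$.

Since then, these decays have been reconciled with S-duality
\cite{Man,AP}, and D4-D2-D0 indices have been expressed through curve
counts \cite{Toda,FT}. The growth of enumerative invariants has been
studied numerically in one-modulus models \cite{HKMT,AKP}, where such
walls are absent. As far as we know, (\ref{eq:AM}) has remained the
strongest statement about the size of the jumps. We improve on it in three
ways.

\begin{enumerate}
\item On a K3-fibered threefold we compute a jump exactly, in the scaling
regime of \cite{AM}, and find
$\log|\Delta\Omega|\asymp\Lambda^2\asymp S_{BH}^{4/3}$
(Theorem \ref{thm:K3}). Nothing is assumed about the growth of any index.

\item Assume (\ref{eq:SBH}) at strong coupling only. Then, whenever
$h^{1,1}\ge2$, \emph{every} large primitive black hole charge with $P$
along an ample ray and $Q=O(\Lambda)$ has a wall at infinity with
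$\log|\Delta\Omega|\ge{\rm const}\cdot\Lambda^3$ (Theorem \ref{thm:cubic}).

\item Several walls can share one asymptote, and the limit
$\lim_{R\to\infty}\Omega(\Gamma;B+iRJ)$ at generic $B$ sees only the sum
of their jumps. We show, again with no growth assumption, that the
logarithm of this sum can be at least ${\rm const}\cdot S_{BH}^{12/11}$,
with $Q$ and $q_0$ fixed (Theorem \ref{thm:ray}).
\end{enumerate}

The idea of using a pure D4-brane to hand anti-D0 charge to the other
constituent is that of \cite{AM}. We let this brane grow with $P$, so that
it hands over about $P_1^3/24\sim\Lambda^3$ units. For classical entropies
this is an easy extension. For the index one must show that the large
brane has nonzero index on the wall, and that no other decay cancels the
one under study. We prove the first point by the method of Feyzbakhsh and
Thomas \cite{FT}, using the Bogomolov-Gieseker inequality recently
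established by Li, Liu, Perry and Zhao \cite{LLPZ}. For the second we
combine that inequality with the observation of Diaconescu and Moore
\cite{DiM} that different distributions of D0 charge have different walls.

Cubic growth is the signature of the entropy enigma of Denef and Moore
\cite{DM}, which involves D6 and anti-D6 constituents. Whether those
contributions survive in the index was left open in \cite{DM}. Theorem
\ref{thm:cubic} shows that for $h^{1,1}\ge2$ no cancellation can restore
$\log|\Omega|=O(\Lambda^2)$ in all chambers at large radius, unless the
Cardy formula already fails at strong coupling in some such chamber.

The results have the following limitations. They are theorems about
Donaldson-Thomas invariants, which we identify with the physical indices
in the standard way. We hold $B$ bounded, as in \cite{Man}, whereas the
example of \cite{AM} has $B=0$. The chambers adjacent to the walls of
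Theorems \ref{thm:K3} and \ref{thm:cubic} reach infinite radius but need
not contain a ray. In Theorem \ref{thm:ray} the direction of $P$ tends to
the boundary of the ample cone. We have not been able to remove the
assumption from Theorem \ref{thm:cubic}, and we make no claim about the
attractor chamber.

\section{Some general remarks on walls at large radius}

We take $X$ to be projective and simply connected, with $h^{1,1}\ge2$. The
D4-D2-D0 charges form the lattice $\IL$ of numerical K-theory classes of
rank zero, with
\begin{equation}
P=\ch_1,\quad Q=\ch_2,\quad q_0=\ch_3+\frac{c_2(X)\cdot P}{24},\qquad
\la\Gamma_1,\Gamma_2\ra=P_1\cdot Q_2-P_2\cdot Q_1 .
\end{equation}
The classes $P$ and $2Q$ are integral. A point has charge $\delta=(0,0,1)$.

Fix an integral ample class $H$ and put $h=H^3$. For a divisor class $D$
we write
\begin{equation}
u(D)=H^2\cdot D/h,\qquad D_\perp=D-u(D)H .
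\end{equation}
By the Hodge index theorem $(D_\perp,D'_\perp)=-H\cdot D_\perp\cdot D'_\perp$
is a Euclidean inner product. We denote its norm by $|\cdot|$, and use
$\|\cdot\|$ for any fixed norm on cohomology. The twisted slope of a
charge is
\begin{equation}\label{eq:mu}
\mu_B=\frac{H\cdot(Q-BP)}{H^2\cdot P}
=\mu_0-u(B)+\frac{(B_\perp,P_\perp)}{h\,u(P)} .
\end{equation}
Adding a multiple of $H$ to $B$ shifts all slopes equally, so we may
always suppose that the total charge has positive slope.

Let us go to infinity along the curve $t=B+R^{-2}B'+i(RH+R^{-1}J')$. The
central charge $Z=-\frac12Pt^2+Qt-q_0$ satisfies
\begin{equation}
\begin{split}
\frac R2\tan\arg Z=\mu_B+\frac{1}{R^2\,H^2\cdot P}\Big[
&2\mu_B\big(q_0-QB+\tfrac12PB^2-PHJ'\big)\\
&+(Q-PB)J'-PHB'\Big]+O(R^{-4}).
\end{split}
\end{equation}
For large $R$ the phases are therefore ordered first by $\mu_B$. Charges
of equal positive slope are then ordered by
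\begin{equation}
\nu_\lambda=\frac{q_0+\lambda(P,Q)}{H^2\cdot P},
\end{equation}
where $\lambda$ is a real linear function. Every $\lambda$ occurs: $J'$
adjusts the dependence on $Q$, and by hard Lefschetz $B'$ adjusts the
dependence on $P$. Thus a wall in the space of pairs $\sigma=(B,\lambda)$
describes a wall of marginal stability extending to infinite radius.

A pure two-dimensional sheaf is \emph{$\sigma$-semistable} if no subsheaf
has larger $(\mu_B,\nu_\lambda)$ in the lexicographic order. This is
twisted Gieseker stability, which was used to factor slope walls on
surfaces in \cite{MW}. We define $\Omega(\Gamma;\sigma)$ to be the
Donaldson-Thomas invariant of these sheaves \cite{JS}. We shall only
evaluate it when all semistable sheaves are stable, and then it is the
Euler characteristic of the moduli space weighted by the Behrend function.
If they are all $\mu_B$-stable it does not depend on $\lambda$. In that
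case we write it as $\Omega(\Gamma;B)$, and it represents
$\lim_{R\to\infty}\Omega(\Gamma;B+iRH)$.

By a \emph{decay} at $\sigma$, or at $\mu_B$, we mean a splitting
$\Gamma=\gamma+\gamma'$ into charges of nonzero semistable sheaves with
the same value of $(\mu_B,\nu_\lambda)$, or of $\mu_B$. There are finitely
many decays at $\mu_B$, by boundedness of slope-semistable sheaves and
Grothendieck's lemma \cite{HL}. Hence the wall-crossing theorem of Joyce
and Song \cite[Theorem 5.18]{JS} applies. Suppose that the constituents of
every decay support only stable sheaves, and let $\sigma_\pm$ be small
perturbations which order them in opposite ways. The theorem then reduces
to the primitive formula of \cite{DM}:
\begin{equation}\label{eq:WC}
\Delta\Omega:=\Omega(\Gamma;\sigma_+)-\Omega(\Gamma;\sigma_-)
=\pm\sum_{\rm decays}(-1)^{\la\gamma,\gamma'\ra}
\la\gamma,\gamma'\ra\,\Omega(\gamma)\,\Omega(\gamma').
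\end{equation}
Here $\gamma$ is the larger constituent at $\sigma_+$, and the indices on
the right are evaluated on the wall. On at least one side of the wall
$|\Omega(\Gamma)|\ge\frac12|\Delta\Omega|$.

\section{An isolated decay}\label{sec:decay}

Fix a constant $K$ and let $k$ be a large integer. In this section and in
the appendix, implied constants and the meaning of ``large'' depend only
on $X$, $H$ and $K$. Take divisors $A_1,A_2$ with $\|A_1-kH\|\le K$ and
$\|A_2+kH\|\le K$, and let
\begin{equation}
\Gamma_1=[\CO(A_1)]-[\CO(A_2)].
\end{equation}
This is a pure D4-brane with bounded flux $f=\frac12(A_1+A_2)$:
\begin{equation}\label{eq:G1}
\begin{gathered}
P_1=A_1-A_2,\qquad Q_1=fP_1,\\
q_{0,1}=\frac{P_1^3+c_2\cdot P_1}{24}+\frac12f^2P_1
=\frac{h}{24}\,u(P_1)^3+O(k).
\end{gathered}
\end{equation}
The following is proved in Appendix \ref{app}.

\begin{proposition}\label{prop}
Let $\|B\|\le K$.

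(a) A $\mu_B$-semistable sheaf with $|\mu_B|\le K$ and $u=u(P)$ satisfies
$q_0\le hu^3/24+O(u)$.

(b) For large $k$ there is no $\mu_B$-semistable sheaf of charge
$\Gamma_1+j\delta$ with $j>0$. Those of charge $\Gamma_1$ are exactly the
sheaves $\CO_S(A_1)$ with $S\in|P_1|$. They are $\mu_B$-stable, and
\[
\Omega(\Gamma_1;B)=(-1)^{I(P_1)-1}I(P_1),\qquad
I(P_1)=\frac{P_1^3}{6}+\frac{c_2\cdot P_1}{12}.
\]
\end{proposition}

We now find a wall on which $\Gamma_1$ splits off and nothing else happens.

\begin{theorem}\label{thm:wall}
Let $k$ be large, and let $\Gamma=(P,Q,q_0)$ and $\Gamma_2=\Gamma-\Gamma_1$
satisfy
\begin{itemize}
\item[(i)] $k/K\le u(P_2)\le\frac14u(P_1)$ and $|P_{2\perp}|\ge k/K$;
\item[(ii)] $\|Q\|\le Kk$ and $q_0\le Kk$;
\item[(iii)] every charge in $\IQ\Gamma_1+\IQ\Gamma$ lies in
$\IZ\Gamma_1+\IZ\Gamma$.
\end{itemize}
Then there is a point $\sigma=(B,\lambda)$, with $B=O(1)$, at which
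$\Gamma_2$ has no decays and across which the index of $\Gamma$ jumps by
\begin{equation}\label{eq:jump}
\Delta\Omega=\pm\la\Gamma_1,\Gamma\ra\,I(P_1)\,\Omega(\Gamma_2;\sigma).
\end{equation}
\end{theorem}

\begin{proof}
We first choose $B$. By (\ref{eq:mu}) the two constituents have equal
slope if
\[
(B_\perp,v)=\mu_0(\Gamma_1)-\mu_0(\Gamma_2),\qquad
v=\frac{P_{2\perp}}{h\,u(P_2)}-\frac{P_{1\perp}}{h\,u(P_1)} .
\]
The difference of slopes is bounded, by (i) and (ii). The second term of
$v$ is $O(1/k)$, so $|v|$ is bounded away from zero by (i). Hence there is
a bounded rational solution $B_\perp\propto v$. We choose $u(B)$ so that
the common slope is $1$. Proposition \ref{prop} applies to this $B$, after
enlarging the constant in it.

Next we choose $\lambda$. Since $v\ne0$, the classes $P_1$ and $P_2$ are
linearly independent. The functions $\lambda$ with
$\nu_\lambda(\Gamma_1)=\nu_\lambda(\Gamma_2)=0$ therefore form a nonempty
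affine space $\mathcal A$. Let $\gamma$ be a charge outside the plane
spanned by $\Gamma_1$ and $\Gamma_2$. If $\gamma$ differs from a vector of
that plane by a multiple of $\delta$, then $(q_0+\lambda)(\gamma)$ is a
nonzero constant on $\mathcal A$. Otherwise it is a nonconstant affine
function on $\mathcal A$. There are countably many charges, so we can pick
$\lambda\in\mathcal A$ for which $q_0+\lambda$ vanishes only on charges in
the plane.

By (iii), any decay of $\Gamma$ at $\sigma=(B,\lambda)$ now has the form
\[
\gamma=e\Gamma_1+y\Gamma,\qquad\gamma'=-e\Gamma_1+(1-y)\Gamma,
\qquad e,y\in\IZ,
\]
and we may suppose $e\ge0$. Put $\vartheta=u(P)/u(P_1)$, so that
$1<\vartheta\le5/4$. Both constituents have $u>0$, which means that
\[
0<e+\vartheta y<\vartheta .
\]
This excludes $e=0$, and for $e\ge1$ it gives $-e<y\le0$. Using
(\ref{eq:G1}) and (ii) on the left, and Proposition \ref{prop}(a) on the
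right, we find
\[
e\Big(\frac h{24}u(P_1)^3-O(k)\Big)\;\le\;q_0(\gamma)\;\le\;
\vartheta^3\,\frac h{24}u(P_1)^3+O(k).
\]
Since $\vartheta^3\le125/64<2$, we must have $e=1$, and then $y=0$.

So $\Gamma_1+\Gamma_2$ is the only possible decay. A decay
$\Gamma_2=\gamma+\gamma'$ would give a second one,
$\Gamma=\gamma+(\gamma'+\Gamma_1)$, so $\Gamma_2$ supports only stable
sheaves. Now (\ref{eq:jump}) follows from (\ref{eq:WC}) and Proposition
\ref{prop}(b).
\end{proof}

\section{An example}\label{sec:example}

Let $X\subset\IP^1\times\IP^3$ be a generic hypersurface of bidegree
$(2,4)$. It is fibered over $\IP^1$ by irreducible quartic K3 surfaces
with at most nodes. The fiber class $L$ and the hyperplane class $T$ form
a basis of $H^2(X,\IZ)$, with
\begin{equation}
L^2=0,\qquad LT^2=4,\qquad T^3=2,\qquad c_2\cdot L=24,\qquad c_2\cdot T=44 .
\end{equation}
Let $\ell=LT/4$ be the class of a line in a fiber. All triple
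intersections are even, so $Q$ is integral for every charge.

Take $H=T+L$, so that $h=14$. Let $k$ be a large multiple of $3$, and put
$A_1=kH+L$ and $A_2=-kH$. Then
\begin{equation}
P_1=2kT+(2k+1)L,\qquad Q_1=4k\ell,\qquad
q_{0,1}=\tfrac13(14k^3+6k^2+17k+3)\in\IZ .
\end{equation}
Let $q_0$ be a negative integer and $r$ a positive integer prime to
$4k-1$. Our charges are
\begin{equation}\label{eq:family}
\begin{gathered}
\Gamma=(P_1+rL,\;\ell,\;q_0),\qquad \Gamma_2=\Gamma-\Gamma_1=(rL,\;d\ell,\;-n),\\
d=1-4k,\qquad n=q_{0,1}-q_0 .
\end{gathered}
\end{equation}
The class $P$ is ample and $\la\Gamma_1,\Gamma_2\ra=2kd$. Since
$\ell=P\cdot L/8k$ and $L^2=0$, we have $\hat q_0=q_0$. Thus $\Gamma$
supports a single-centered black hole, with
\begin{equation}\label{eq:SBHex}
S_{BH}(\Gamma)=2\pi\sqrt{|q_0|\big(112k^3+48k^2(r+1)\big)/6}\;.
\end{equation}

\begin{lemma}\label{lem}
If a charge $(P',Q',q_0')$ has $(P',H\cdot Q')=x(P_1,4k)+y(rL,d)$, then
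$x$ and $y$ are integers.
\end{lemma}

\begin{proof}
The numbers $2kx$, $(2k+1)x+ry$ and $4kx+dy$ are integers. Hence so are
$dy$ and $x+ry$, and therefore $2kry$. Since $\gcd(d,2kr)=1$, we get
$y\in\IZ$ and then $x\in\IZ$.
\end{proof}

A sheaf with $P=rL$ is supported on fibers. It and its subsheaves
therefore have $(P',Q')=(r'L,d'\ell)$ with $r',d'\in\IZ$, and their slopes
are $d'/4r'$ up to a common constant. For $\gcd(r,d)=1$ it follows that
semistable sheaves are slope-stable, and that stability does not depend on
$\sigma$.

The index of these vertical branes is known. Let $\Phi$ be the
Noether-Lefschetz form of the fibration \cite{MP}. It is a holomorphic
modular form of weight $21/2$ for the Weil representation of $\IZ/4$, and
its zero component has constant term $-2$. Let $c(N)$, with
$N\in\frac18+\IZ$, be the Fourier coefficients of the component $1\bmod4$
of $\Phi/\eta^{24}$. For $\gcd(r,d)=1$ and $d\equiv1\bmod4$ one has
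\begin{equation}\label{eq:vertical}
\Omega(rL,d\ell,-n)=c(rn+d^2/8)\qquad\text{for all }n\in\IZ .
\end{equation}
This is the coprime case of \cite[eq.\ (1.3)]{BCD}, which extends
\cite{GS}. It is deduced in \cite{BCD} from the Gromov-Witten/pairs
correspondence, which for this $X$ is a theorem \cite{PP}.

Clearly $c(N)=0$ for $N<-1$. The leading polar term of $\Phi/\eta^{24}$ is
$-2q^{-1}$, in the zero component, and no entry of the $S$-matrix of the
Weil representation vanishes. The Rademacher expansion in weight $-3/2$
therefore gives
\begin{equation}\label{eq:Rad}
|c(N)|=(C_0+o(1))\,N^{-3/2}e^{4\pi\sqrt N},\qquad C_0>0 .
\end{equation}

\section{Comparison of the entropies}

Set $r=k$ in (\ref{eq:family}), so that $P=k(2T+3L)+L$ goes to infinity
in the interior of the ample cone.

\begin{theorem}\label{thm:K3}
Let $q_0$ be a negative integer and $k$ a large multiple of $3$. The index
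of $\Gamma=(k(2T+3L)+L,\ \ell,\ q_0)$ jumps across a wall at infinity,
with $B$ bounded, by exactly
\begin{equation}\label{eq:exact}
\Delta\Omega=\pm2k(4k-1)\,I(P_1)\;c\big(kn+(4k-1)^2/8\big).
\end{equation}
For $q_0$ fixed, and more generally for $q_0=O(k)$,
\begin{equation}\label{eq:compare}
\log|\Delta\Omega|=4\pi\sqrt{\frac{14}3}\;k^2+O(k),\qquad
\frac{\log|\Delta\Omega|}{S_{BH}(\Gamma)}=(1+o(1))\sqrt{\frac{7k}{10|q_0|}}\;.
\end{equation}
\end{theorem}

\begin{proof}
We have $u(P_2)=2k/7<u(P_1)/4$ and $P_{2\perp}=kL_\perp$ with
$L_\perp\neq0$. So conditions (i) and (ii) of Theorem \ref{thm:wall} hold,
and (iii) follows from Lemma \ref{lem}. Equations (\ref{eq:jump}) and
(\ref{eq:vertical}) give (\ref{eq:exact}). Since $n=14k^3/3+O(k^2)$,
equations (\ref{eq:Rad}) and (\ref{eq:SBHex}) give (\ref{eq:compare}).
\end{proof}

Here $\Gamma_2$ has received anti-D0 charge of order $k^3$, but its
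central charge is only linear in $k$. If $P_2$ is ample the central charge
is cubic. If $P_2$ is also a small fraction of $P$, then $\Gamma_2$ lies
at \emph{strong} coupling, however weakly coupled $\Gamma$ may be. We
therefore need the hypothesis of \cite{AM} only in that regime, and only
as a lower bound.

\begin{cardy}
There is a constant $\kappa$ with the following property. Consider a
sequence of primitive charges for which $P/\Lambda$ tends to an ample
class, $Q=O(\Lambda)$ and $-\hat q_0\ge\kappa P^3$, as $\Lambda\to\infty$.
Evaluate their indices at points $\sigma$ where they have no decays, with
$H$ fixed and $B$ bounded. Then $\log|\Omega|\ge(1-o(1))S_{BH}$.
\end{cardy}

This is expected on the basis of \cite{MSW}, but it is not a theorem.

\begin{theorem}\label{thm:cubic}
Let $X$ satisfy the Cardy assumption and have $h^{1,1}\ge2$. Fix a
rational ample class $P_0$, a number $0<s<1/5$ with
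$(1-s)^3>24\kappa s^3$, and $0<\epsilon<1$. Let $\Gamma$ be any primitive
charge with $P=\Lambda P_0+O(1)$, $Q=O(\Lambda)$ and $\hat q_0<0$. For
large $\Lambda$ it has a wall at infinity, with $B$ bounded, across which
\begin{equation}\label{eq:cubic}
\begin{split}
\log|\Delta\Omega|&\ge(1-\epsilon)\,2\pi
\sqrt{\Big(|\hat q_0|+\frac{(1-s)^3P^3}{24}\Big)\frac{s^3P^3}{6}}\\
&\ge(1-\epsilon)\,\frac\pi6\,\big(s(1-s)\big)^{3/2}P^3 .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Choose a rational ample class $P_0'$ close to $sP_0$ but not proportional
to it. Write $P_0-P_0'=2aH$, with $H$ primitive and ample and $a>0$.
Choose $D$ so that $H$ and $D$ belong to a basis of $H^2(X,\IZ)$.
Replacing $D$ by $D+H$ if necessary, we may suppose that
$D\not\equiv P\bmod2$. Put
\[
A_1=kH+D+F,\qquad A_2=-kH+F,\qquad F\in\{0,H\},
\]
so that $P_1=2kH+D$ and $f=D/2+F$. Since $H^2\cdot P>0$, one of the two
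choices of $F$ makes the integer
\[
g=2H\cdot(Q-fP)=O(\Lambda)
\]
nonzero. It does not depend on $k$.

We choose $k$ so as to satisfy condition (iii) of Theorem \ref{thm:wall}.
Both $\Gamma_1$ and $\Gamma$ are primitive. So if (iii) fails, there is a
prime $p$ such that $\Gamma$ is a nonzero multiple of $\Gamma_1$ in
$\IL/p\IL$. The function $2H\cdot(Q-fP)$ is integer-valued on $\IL$ and
vanishes on $\Gamma_1$, so $p$ divides $g$. Moreover $P$ is a nonzero
multiple of $2kH+D$ modulo $p$. This is impossible for $p=2$, and for odd
$p$ it determines $k$ modulo $p$.

Thus each of the $w$ primes dividing $g$ forbids at most one residue class
of $k$. By inclusion and exclusion, any $N$ consecutive integers contain
at least $2^{-w}N-2^w$ allowed values. The divisor bound gives
$2^w=O(\Lambda^{1/8})$, so at least two allowed values lie within
$\sqrt\Lambda$ of $a\Lambda$. For one of them
$\la\Gamma_1,\Gamma\ra=kg+D\cdot(Q-fP)$ is nonzero.

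With this $k$ we have $P_2=\Lambda P_0'+O(\sqrt\Lambda)$. Condition (i)
holds because $s/(1-s)<1/4$ and $P'_{0\perp}\ne0$. Condition (ii) holds
because $q_0=\hat q_0+O(\Lambda)$. Theorem \ref{thm:wall} now gives
$|\Delta\Omega|\ge|\Omega(\Gamma_2;\sigma)|$. The charge $\Gamma_2$ is
primitive by (iii), it has $Q_2=O(\Lambda)$, and
\[
-\hat q_{0,2}=|\hat q_0|+P_1^3/24+O(\Lambda).
\]
For $P_0'$ close enough to $sP_0$ and $\Lambda$ large, the ratios
$P_1^3/P^3$ and $P_2^3/P^3$ are as close as we like to $(1-s)^3$ and
$s^3$. Then $-\hat q_{0,2}\ge\kappa P_2^3$, and the Cardy assumption gives
(\ref{eq:cubic}).
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Theorem \ref{thm:cubic} covers the regime of fixed $Q$ and $q_0$,
where $S_{BH}\sim\Lambda^{3/2}$. It also covers primitive charges
$\Lambda\Gamma_0+O(1)$, where $S_{BH}\sim\Lambda^2$. For small $\epsilon$
the bound (\ref{eq:cubic}) exceeds $S_{BH}$ on any range
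\[
\frac{|\hat q_0|}{P^3}\le{\rm const}<\frac{s^3(1-s)^3}{24(1-s^3)} .
\]

\item The exponent $3$ needs less than the Cardy assumption. By the same
proof it suffices that $\log|\Omega|$ be at least a fixed positive
fraction of $S_{BH}$ at strong coupling.

\item Theorem \ref{thm:K3} gives an unconditional statement for uniform
scaling. If $|q_0|/k\to\xi>0$, the ratio in (\ref{eq:compare}) tends to
$\sqrt{7/(10\xi)}$, which is arbitrarily large for small $\xi$.
\end{enumerate}

\section{The limit along a ray}

The splittings $(\Gamma_1-j\delta)+(\Gamma_2+j\delta)$ have different
walls with a common asymptote. The limit $\Omega(\Gamma;B)$ jumps by the
sum of their contributions, and for general $j>0$ we do not know the index
of $\Gamma_1-j\delta$. In the example of Section \ref{sec:example} we can
nevertheless rule out a cancellation, by varying $r$.

\begin{theorem}\label{thm:ray}
Fix a negative integer $q_0$. For every large multiple $k$ of $3$ there is
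an $r\asymp k^9$ with the following property. For the charge $\Gamma$ of
(\ref{eq:family}), the limit $\Omega(\Gamma;bL)$ has a jump at a point
$b=\frac12+O(k^{-8})$, of size
\begin{equation}\label{eq:ray}
\log|\Delta\Omega|\ge4\pi\sqrt{rn}-O(\log k)\asymp k^6 .
\end{equation}
The black hole entropy is $S_{BH}(\Gamma)\asymp k^{11/2}$, so
$\log|\Delta\Omega|\ge{\rm const}\cdot S_{BH}^{12/11}$.
\end{theorem}

\begin{proof}
Let $r\ge k^4$ and $r\equiv1\bmod(4k-1)$. For $B=bL$ the slopes of
$\Gamma_1$ and $\Gamma_2$ are $(4k-8kb)/(28k+4)$ and $d/4r$. They agree at
\[
b_r=\frac12+\frac{(4k-1)(7k+1)}{8kr}.
\]

\emph{Step 1: the decays.} At $b=b_r$, equality of slope with $\Gamma$ is
one linear condition on the three numbers $(P',H\cdot Q')$. Its solutions
are those of Lemma \ref{lem}, so they have integer $x$ and $y$. The
coefficient of $T$ in an effective divisor is nonnegative. Hence one
constituent of a decay has $x=0$ and $y\ge1$. The other then has
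$H^2\cdot P'=28k+4-4(y-1)r$, which must be positive, so $y=1$. The first
constituent is supported on fibers, so its D2 charge is $d\ell$. Thus
every decay at $\mu_B$ is of the form
$(\Gamma_1-j\delta)+(\Gamma_2+j\delta)$, and $j\ge0$ by Proposition
\ref{prop}(b).

\emph{Step 2: the first constituent does not depend on $r$.} Consider a
sheaf of charge $\Gamma_1-j\delta$ and a subsheaf with $P'\ne0,P_1$. The
difference of their slopes has the sign of $U-bV$, where $U$ is an integer
and
\[
V=(LHP')(H^2P_1)-(LHP_1)(H^2P').
\]
Since $P'$ and $P_1-P'$ are effective, $|V|\le8k(28k+4)$. Since $P_1$ is
primitive, $P'$ is not proportional to it, and so $V\ne0$. Therefore
$U-bV$ does not vanish for $0<b-\frac12<1/(16k(28k+4))$. This interval
contains $b_r$. On it all semistable sheaves of charge $\Gamma_1-j\delta$
are stable, and
\[
a_j:=\Omega(\Gamma_1-j\delta;b_rL)
\]
is independent of $r$. Also $|a_0|=I(P_1)\ge1$.

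For the charge $\Gamma$, the same bound on denominators shows that the
walls in $b$ are isolated. An equality of slopes holding for all $b$ would
give a decay with $P'\propto P$, which Step 1 excludes. So
$\Omega(\Gamma;bL)$ is defined just above and just below $b_r$. By
(\ref{eq:WC}) and (\ref{eq:vertical}) the two values differ by
\begin{equation}\label{eq:sum}
\Delta\Omega=\pm2kd\sum_{j=0}^n a_j\,c(N_j),\qquad N_j=r(n-j)+d^2/8 .
\end{equation}
The terms with $j>n$ vanish because they have $N_j<-1$.

\emph{Step 3: for some $r$, one term dominates.} We use the maximal term
argument of Wiman-Valiron theory \cite{Hay}. Let $z=\sqrt r$ range over
$[z_0,2z_0]$, where $z_0=Mn^{3/2}$ and $M\ge1$ is a constant to be chosen.
Put $\omega_j=4\pi\sqrt{n-j}$, so that
$|\omega_i-\omega_j|\ge2\pi|i-j|/\sqrt n$. For $j<n$ we have
$4\pi\sqrt{N_j}=\omega_jz+O(d^2/z_0)$, and the error tends to zero. By
(\ref{eq:Rad}) there is an absolute constant $C$ such that
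\[
C^{-1}\rho_je^{\omega_jz}\le|a_jc(N_j)|\le C\rho_je^{\omega_jz},
\]
where $\rho_j=|a_j|z_0^{-3}(n-j)^{-3/2}$ for $j<n$ and
$\rho_n=|a_nc(d^2/8)|$. These weights do not depend on $z$.

The function $\max_j(\log\rho_j+\omega_jz)$ is convex, with at most $n+1$
linear pieces. Hence a single index $i$ attains the maximum on a
subinterval of length $z_0/(n+1)\ge M\sqrt n/2$. The allowed values of
$\sqrt r$ are $O(k/z_0)$ apart, so one of them lies in the middle third of
this subinterval. It is at distance at least $M\sqrt n/6$ from both ends.
Comparing with the right end when $\omega_j>\omega_i$, and with the left
end when $\omega_j<\omega_i$, we find at this point
\[
\rho_je^{\omega_jz}\le e^{-M|i-j|}\,\rho_ie^{\omega_iz}.
\]
Choose $M$ so that $2C/(e^M-1)\le1/(2C)$. The sum in (\ref{eq:sum}) then
has absolute value at least
\[
\frac1{2C}\,\rho_ie^{\omega_iz}\ge\frac1{2C}\,\rho_0e^{\omega_0z}.
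\]
This proves the inequality in (\ref{eq:ray}). Finally $n\asymp k^3$ and
$r\asymp n^3$, and (\ref{eq:SBHex}) gives $S_{BH}\asymp k\sqrt r$.
\end{proof}

\appendix
\section{The pure D4-brane}\label{app}

In this appendix we prove Proposition \ref{prop}. The value of the index
is the one predicted in \cite{DM}. The proof adapts the argument of
\cite{FT}, which treats $P\propto H$ and $B=0$ under the conjecture of
\cite{BMT}; see also \cite{Toda}.

We use tilt stability \cite{BMT,BMS}. For real $s$ and $\alpha>0$, put
$\ch^s=e^{-sH}\ch$ and $u^s=H^2\cdot\ch_1^s/h$. The tilt slope on the
tilted heart is
\[
\frac{H\cdot\ch_2^s-\frac12\alpha^2h\,\rk}{h\,u^s}\,.
\]
We need the following facts.
\begin{enumerate}
\item[(T1)] A semistable object of tilt slope zero has
$u^s\ge\alpha|\rk|$. This is the classical Bogomolov inequality for tilt
stability.
\item[(T2)] The walls in the $(s,\alpha)$ plane for a two-dimensional
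sheaf are semicircles centered at $s=\mu_0$. The destabilizing subobject
and quotient are semistable along the whole wall.
\item[(T3)] A $\mu_0$-semistable two-dimensional sheaf is tilt-semistable
for large $\alpha$. An object of positive rank which is tilt-semistable
for all large $\alpha$ is a torsion-free sheaf.
\item[(T4)] If $hs\in\IZ$ and $hu^s=1$, the least positive value, then
semistability does not depend on $\alpha$.
\item[(T5)] If $E$ is semistable at $(s,\alpha)$ with $u^s>0$, there is a
triangle $\tilde E\to R\mathcal Hom(E,\CO)[1]\to G[-1]$, with $\tilde E$
semistable at $(-s,\alpha)$ and $G$ a zero-dimensional sheaf
\cite[Proposition 5.1.3]{BMT}.
\item[(T6)] There is a constant $\mathsf C=\mathsf C(X,H)$ such that a
semistable object of rank zero and tilt slope zero satisfies
$\ch_3^s\le(\alpha^2/6+\mathsf C)\,hu^s$. This is a special case of
\cite[Theorem 1.1]{LLPZ}.
\end{enumerate}

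\subsection*{The bound on the D0 charge}

Let $F$ be $\mu_0$-semistable, with $u=u(P)$, and set $s=\mu_0(F)$. Then
$F$ has tilt slope zero for all $\alpha$. Let $\alpha_0\ge0$ be the least
number such that $F$ is semistable for all $\alpha>\alpha_0$. If
$\alpha_0>0$, there is a destabilizing sequence
\begin{equation}\label{eq:seq}
0\to E\to F\to E'\to0
\end{equation}
whose terms are semistable of tilt slope zero at $\alpha_0$, with
$\rk E=-\rk E'\ge1$. By (T1),
\begin{equation}\label{eq:T1}
u^s(E),\;u^s(E')\ge\alpha_0\,\rk E,\qquad u^s(E)+u^s(E')=u .
\end{equation}
So $\alpha_0\le u/2$ in all cases, and (T6) gives
\begin{equation}\label{eq:BG}
\ch_3(F)-\tfrac12s^2hu\le\Big(\frac{\alpha_0^2}6+\mathsf C\Big)hu
\le\frac{hu^3}{24}+\mathsf Chu .
\end{equation}

Now let $F$ be $\mu_B$-semistable, with $B$ and $\mu_B(F)$ bounded.
Effective divisors satisfy $\|P\|=O(u(P))$, so $\mu_B-\mu_0$ is bounded on
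two-dimensional sheaves. The Harder-Narasimhan factors of $F$ for $\mu_0$
therefore have bounded slopes. Let $u_i\ge1/h$ be their degrees. Summing
(\ref{eq:BG}) over them gives
\begin{equation}\label{eq:HN}
q_0(F)\le\frac h{24}\sum_iu_i^3+O(u).
\end{equation}
This proves part (a).

\subsection*{The semistable sheaves}

Let $F$ be $\mu_B$-semistable of charge $\Gamma_1+j\delta$, with $j\ge0$.
Put $u=u(P_1)=2k+O(1)$. By (\ref{eq:G1}), $q_0(F)\ge hu^3/24-O(k)$. If
there were two or more factors in (\ref{eq:HN}), we would have
$u^3-\sum u_i^3\ge3uu_1(u-u_1)\ge3u^2/(2h)$, a contradiction for large
$k$. So $F$ is $\mu_0$-semistable, with
\[
s=\mu_0(F)=\tfrac12\big(u(A_1)+u(A_2)\big)+O(1/k).
\]
The first inequality in (\ref{eq:BG}) now gives
$\alpha_0^2\ge u^2/4-O(1)$, and so $\alpha_0=u/2-O(1/k)$. In particular
the sequence (\ref{eq:seq}) exists. By (\ref{eq:T1}), $E$ has rank one,
and $u^s(E)$ and $u^s(E')$ are both $u/2+O(1/k)$. Hence
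$u(c_1(E))=u(A_1)+O(1/k)$. Both sides lie in $h^{-1}\IZ$ apart from the
error term, so $c_1(E)=A_1+D$ with $u(D)=0$.

The ends of the wall lie within $O(1/k)$ of $u(A_2)$ and $u(A_1)$. It
therefore meets the vertical lines through $u(A_1)-1/h$ and $u(A_2)+1/h$.
On the first line, (T2), (T4) and (T3) show that $E$ is a torsion-free
sheaf. On the second, (T5) and the same argument show that $\tilde E'$ is
one. Thus
\[
E=I_Z(A_1+D),\qquad\tilde E'=I_{Z'}(-A_2-D),
\]
where $Z$ and $Z'$ are subschemes of dimension at most one. Let
$\beta,\beta'$ be their curve classes, let $m=\chi(\CO_Z)$ and
$m'=\chi(\CO_{Z'})$, and let $m''\ge0$ be the length of the sheaf $G$ in
(T5). Then
\begin{equation}\label{eq:chF}
\ch F=e^{A_1+D}(1-\beta-m\delta)-e^{A_2+D}\big(1-\beta'+(m'+m'')\delta\big).
\end{equation}

The vanishing of the tilt slope of $E$ at $(s,\alpha_0)$ reads
\[
|A_{1\perp}+D|^2+2H\cdot\beta=h\big(u^s(E)^2-\alpha_0^2\big)=O(1).
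\]
The same holds for $E'$, with $A_2$ and $\beta'$. So $D$, $\beta$ and
$\beta'$ are bounded. The D2 part of (\ref{eq:chF}) is $DP_1=\beta-\beta'$.
Intersecting with $D$ gives $u|D|^2=O(1)$. Since $|D|^2$ is an integer,
$D=0$ for large $k$, and so $\beta=\beta'$. The D0 part then becomes
\[
j=-P_1\cdot\beta-m-m'-m'' .
\]
Curves of bounded degree have bounded arithmetic genus, so $m$ and $m'$
are bounded below. If $\beta\ne0$ then $P_1\cdot\beta\ge2k-O(1)$, which
contradicts $j\ge0$. Hence $\beta=0$. Now $m,m'\ge0$, and it follows that
$j=m=m'=m''=0$. Therefore $E=\CO(A_1)$ and $E'=\CO(A_2)[1]$, and
$F=\CO_S(A_1)$ for some $S\in|P_1|$.

\subsection*{Stability and the index}

Conversely, let $S\in|P_1|$. A pure two-dimensional quotient of
$\CO_S(A_1)$ has the form $\CO_{S'}(A_1)$ for an effective divisor
$S'\le S$. With $u'=u(S')$ and the bounded vector $W=(A_1-B)_\perp$, its
slope is
\[
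\mu_B=u(A_1-B)-\frac{u'}2+\frac{|S'_\perp|^2-2(S'_\perp,W)}{2hu'} .
\]
The last term is at least $-|W|^2/(2hu')$, and it is $O(1/k)$ for $S'=S$.
A proper quotient has $1/h\le u'\le u-1/h$. Its slope exceeds that of
$\CO_S(A_1)$ by at least
\[
\frac{u-u'}2-\frac{|W|^2}{2hu'}-O(1/k).
\]
This is at least $1/(2h)-O(1/k)$ if $u'\ge u/2$, and at least $u/4-O(1)$
otherwise. So $\CO_S(A_1)$ is $\mu_B$-stable for large $k$.

By Kodaira vanishing $|P_1|=\IP^{I-1}$ with $I=I(P_1)$, and we have shown
that it maps bijectively onto the moduli space. For $F=\CO_S(A_1)$ there
is an exact sequence
\[
0\to H^1(\CO_S)\to{\rm Ext}^1(F,F)\to H^0(\CO_S(S)),
\]
in which $H^1(\CO_S)=0$ and $h^0(\CO_S(S))=I-1$. The moduli space is
therefore smooth of dimension $I-1$, with Euler characteristic $I$. Its
Behrend function is $(-1)^{I-1}$, which completes the proof of part (b).
\qed

\end{document}
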